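\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\MM}{\mathsf{M}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\sgn}{\operatorname{sgn}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{problem}[theorem]{Problem}
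\numberwithin{equation}{section}

\begin{document}
\title[Bases of translates in modulation spaces]{Bases of translates in generalised modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the existence of bases formed by translates of one function in every translation-modulation invariant Banach space $E$ that has uniformly bounded translations and lies between $M^{p,1}_w$ and $M^{p,\infty}_w$, $1\le p<\infty$. There is a Schauder basis of translates if and only if $p>1$ and $E$ has a Schauder basis. There is an unconditional basis of translates if and only if $p>2$ and $E$ is isomorphic to $\ell^p$. This settles both questions for the modulation, Besov, Triebel--Lizorkin and Wiener amalgam spaces with finite indices. In particular, for $p>2$, the spaces $M^{p,p}$ and $B^s_{p,p}$ have unconditional bases of translates, which no Lebesgue space has. No solidity, reflexivity or local structure is assumed.
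\end{abstract}
\maketitle

\section{Introduction}

The elements of a modulation space can be expanded in the time-frequency shifts of a single window \cite{Gr}. Debrouwere and Prangoski \cite{DP} extended this to the modulation spaces built on the translation-modulation invariant Banach spaces of distributions (TMIB) of \cite{DPPV}, and found that unconditional convergence is then lost. Such expansions are redundant, and they use a lattice of shifts that fills the time-frequency plane. One may ask how much of this is needed when the window is an arbitrary element of the space. The extreme form of the question is whether redundancy and modulations can both be removed: \emph{which of these spaces have a basis consisting of translates of one function?}

For Lebesgue spaces the question goes back to Olson and Zalik \cite{OZ}; see also \cite[Problem 4.4]{OSSZ}. No space $L^p(\R)$ has an unconditional basis of translates \cite{OZ,OSSZ,FOSZ}, and $L^1(\R)$ has no Schauder basis of translates \cite{BOU}. Lev and Tselishchev \cite{LT} constructed Schauder frames of uniformly discrete translates for $p>(1+\sqrt5)/2$. Recently, Freeman, Liehr and Taylor \cite{FLT} constructed Schauder bases of translates in Lebesgue spaces, in particular in $L^2(\R)$. For modulation spaces, Yu \cite{Yu} showed that $M^{1,1}(\R)$ has no Schauder basis of translates and that $M^{p,p}(\R)$, $p\le 2$, has no unconditional one.

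We answer both the conditional and the unconditional question for a class that contains all these spaces. Say that a TMIB $E$ on $\R^d$ \emph{has exponent} $p\in[1,\infty)$ if the translations are uniformly bounded on $E$ and, for some weight $w$ in the frequency variable, the continuous inclusions
\begin{equation}\label{exponent}
M^{p,1}_w(\R^d)\subseteq E\subseteq M^{p,\infty}_w(\R^d)
\end{equation}
hold. This fixes the norm of $E$ on each frequency band of unit size. It does not prescribe how different bands interact.

\begin{theorem}\label{main}
Let $E$ be a TMIB on $\R^d$ with exponent $p$.
\begin{itemize}
\item[$(i)$] $E$ has a Schauder basis of translates of one element if and only if $p>1$ and $E$ has a Schauder basis. In that case, the generators of such bases are dense in $E$.
\item[$(ii)$] $E$ has an unconditional basis of translates of one element if and only if $p>2$ and $E$ is isomorphic to $\ell^p$. In that case, one may use the translations by $(2^j,0,\ldots,0)$, $j\geq1$.
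\end{itemize}
\end{theorem}

\begin{corollary}\label{classical}
Let $1\le p,q<\infty$ and $s\in\R$. Each of the spaces
$$
M^{p,q}_{(1+|\xi|)^s}(\R^d),\qquad B^s_{p,q}(\R^d),\qquad F^s_{p,q}(\R^d),\qquad W(L^q,L^p)(\R^d)
$$
has a Schauder basis of translates if and only if $p>1$. The first three have an unconditional basis of translates if and only if $p=q>2$, and the last one never has.
\end{corollary}

The main work is the sufficiency in Theorem \ref{main}$(i)$. Given finitely many target vectors, we perturb the generator slightly, so that a block of its remote translates almost spans the targets and has a bounded basis constant. The perturbation has two parts.

The first is a Riesz-type product, which makes certain long sums of translates collapse onto the targets. This device comes from the localisation lemma in \cite{LT}, which builds on \cite{KO}. That lemma fails below the golden ratio (see \cite[Section 3]{LT}). We reach all $p>1$ by using a high tensor power of the product and ordering the translates differently.

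The second part imposes a conditional norm of Haar type on the block, in the spirit of the classical conditional bases (cf.\ \cite{Ol}). The difficulty is that \eqref{exponent} gives uniform control over only a bounded number of frequency bands, and that translations act on each band by convolution. We therefore encode the whole norm in a number of convolution operators that depends only on $p$, using $2$-adic partitions, a parity check and an expander graph.

The blocks are assembled by a stabilisation argument of the kind used in \cite{JRZ}. The sufficiency in Theorem \ref{main}$(ii)$ is much shorter. It combines the generator used for unconditional frames in \cite{FOSZ} with a shift that removes the redundancy.

Section \ref{s-notation} fixes the notation. Section \ref{s-exp} treats spaces with an exponent and proves the necessary conditions. Section \ref{s-discrete} contains the discrete construction. The bases are built in Section \ref{s-bases}.

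\section{Notation}\label{s-notation}

Scalars are complex, $\langle\cdot,\cdot\rangle$ is the bilinear pairing, $p'$ is the conjugate index of $p$, and $\ee=(1,0,\ldots,0)\in\R^d$. We put $T_xf=f(\cdot-x)$ and $M_\xi f(t)=e^{2\pi{\rm i}\xi\cdot t}f(t)$. A TMIB is a Banach space $E$ with dense continuous inclusions $\SSS(\R^d)\subseteq E\subseteq\SSS'(\R^d)$ on which $T_x$ and $M_\xi$ act with polynomially bounded norms. The translations are then strongly continuous.

A weight is a positive continuous function with $w(\xi+\eta)\le Cw(\xi)(1+|\eta|)^\tau$ for some $C,\tau$. Fix a real even $\psi\ne0$ with $\widehat\psi\in C_c^\infty(\R^d)$. We use the translation invariant norms
$$
\|f\|_{M^{p,q}_w}=\big\|\,w(\xi)\,\|f*M_\xi\psi\|_{L^p}\big\|_{L^q({\rm d}\xi)},
$$
and abbreviate $X_1=M^{p,1}_w$ and $X_\infty=M^{p,\infty}_w$. We also fix a real $\phi\in C_c^\infty((0,1)^d)$ with $\int\phi^2=1$.

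The symbol $\|\cdot\|_p$ denotes the $\ell^p$-norm of a scalar- or vector-valued family, and $\ell^p_a$ is $\C^a$ with this norm. For a function $c$ and a finite set $b$ we write $c(b)=\sum_{\nu\in b}c(\nu)$. The basis constant of a sequence is the supremum of the norms of the partial sum projections on its span.

\section{Translation-modulation invariant spaces with an exponent}\label{s-exp}

\subsection{Examples and basic properties}

\begin{examples}\label{examples}
$(i)$ The space $M^{p,q}_w$, $1\le p,q<\infty$, has exponent $p$.

\noindent$(ii)$ Let $E$ be a TMIB with uniformly bounded translations. Suppose that $\|f\|_E\asymp w(\xi)\|f\|_{L^p}$, uniformly in $\xi$, for $f\in\SSS$ with $\supp\widehat f\subseteq\xi+\supp\widehat\psi$. Then $E$ has exponent $p$. Indeed, $f$ is a fixed multiple of $\int f*M_\xi\psi*M_\xi\psi\,{\rm d}\xi$, and the convolutions with $M_\xi\psi$ are uniformly bounded on $E$. This applies to $B^s_{p,q}$ and $F^s_{p,q}$ with $w=(1+|\xi|)^s$, and to $W(L^q,L^p)$ with $w=1$.

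\noindent$(iii)$ If both translations and modulations are uniformly bounded on a TMIB $E$, and its discrete space $E^0_d(\Z^d)$ in the sense of \cite{DP} is $\ell^p$, then $E$ has exponent $p$. To see this, apply the synthesis and sampling estimates of \cite[Subsection 5.1]{DP} to each frequency row of a Gabor expansion over $\Z^d\times\frac12\Z^d$ with Schwartz windows.
\end{examples}

Fix an integer $m_0>d+\tau$. Since $\|f*M_\eta\psi\|_{L^p}\le C(1+|\eta|)^{-m_0}\|f\|_{W^{m_0,p}}$, the reproducing formula above and H\"older's inequality give
\begin{equation}\label{sobolev}
\|M_\xi f\|_{X_1}\le Cw(\xi)\|f\|_{W^{m_0,p}},\qquad
w(\xi)|\langle F,M_{-\xi}f\rangle|\le C\|F\|_{X_\infty}\|f\|_{W^{m_0,p'}}
\end{equation}
for $f\in\SSS$. Hence, if $\Lambda$ is uniformly discrete, then
\begin{equation}\label{synth}
\Big\|\sum_{\lambda\in\Lambda}c_\lambda T_\lambda f\Big\|_{X_1}\le C_{f,\Lambda}\|c\|_p,\qquad
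w(\xi)\big\|(\langle F,M_{-\xi}T_\lambda f\rangle)_{\lambda}\big\|_p\le C_{f,\Lambda}\|F\|_{X_\infty}.
\end{equation}

\begin{lemma}\label{far}
Let $1<p<\infty$ and let $F:\Z\to X_1$ be finitely supported. As the integer $N$ tends to infinity,
$$
\Big\|\sum_jT_{jN\ee}F(j)\Big\|_{X_1}\longrightarrow\int_{\R^d}\Big(\sum_j\|F(j)*M_\xi\psi\|_{L^p}^p\Big)^{1/p}w(\xi)\,{\rm d}\xi .
$$
If $F(0)=0$, the sums tend to $0$ weakly in $X_1$.
\end{lemma}
\begin{proof}
Remote translates are asymptotically disjoint in $L^p$, so the first claim follows by dominated convergence. The second follows from \eqref{synth} for Schwartz functions, because $p>1$, and by density in general.
\end{proof}

\begin{lemma}\label{cyclic}
Let $1<p<\infty$. Any $g,y_1,\ldots,y_m\in X_1$ can be approximated arbitrarily well in $X_1$ by $\tilde g,\tilde y_1,\ldots,\tilde y_m$ such that each $\tilde y_t$ is a finite linear combination of translates of $\tilde g$.
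\end{lemma}
\begin{proof}
For a box $b\subset\R^d$ let $f_b$ be the inverse Fourier transform of $1_b$. As $p>1$, it belongs to $L^p$, and thus to $X_1$, and depends continuously on the corners of $b$. If $\widehat f\in C_c^\infty((-R,R)^d)$, then $f=\int\partial_1\cdots\partial_d\widehat f(\eta)\,f_{\prod_i[\eta_i,R]}\,{\rm d}\eta$. So the $f_b$ span a dense subspace of $X_1$.

We may thus assume that $g$ and all $y_t$ are combinations of the $f_b$ for one finite family of non-overlapping boxes, and that all coefficients of $g$ are non-zero. Each of these $f_b$ is a limit of functions $f$ with $\widehat f\in C_c^\infty(\operatorname{int}b)$: shrink the box and mollify. Such an $f$ is a multiple of $f*g$, so it lies in the closed span of the translates of $g$.
\end{proof}

\subsection{Necessary conditions}

\begin{proposition}\label{necessary}
Let $E$ have exponent $p$, and let $g_j=T_{\lambda_j}g$ form a Schauder basis of $E$. Then $p>1$. If the basis is unconditional, then it is equivalent to the unit vector basis of $\ell^p$, and $p>2$.
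\end{proposition}
\begin{proof}
The coefficient functionals $g_j^*$ are uniformly bounded. By strong continuity, $\Lambda=\{\lambda_j\}$ is uniformly discrete.

Suppose that $p=1$. Then $\widehat g$ is locally in $\mathcal FL^1$, and every bounded band-limited function defines a continuous functional on $E$. As no exponential annihilates the basis, $\widehat g$ has no zeros. Add a point $\lambda_0$ to $\Lambda$ and take a band-limited $\theta\in\SSS$ with $\theta(0)=1$. For large $R$, the matrix $(\theta(R(\lambda_i-\lambda_j)))_{i,j\ge0}$ is close to the identity on $\ell^1$. Hence there is a band-limited $u\in L^1$ with $u(\lambda_0)=1$ and $u|_\Lambda=0$. By Wiener's lemma, $u(x)=\langle T_xg,v\rangle$ for a band-limited $v\in L^1\cap L^\infty$. This $v\neq0$ annihilates the basis, a contradiction.

Now let the basis be unconditional. Averaging over signs shows that the diagonal part of a bounded operator $\ell^p\to E$ or $E\to\ell^p$ is bounded. Choose $f\in\SSS$ so close to $g$ that $|g_j^*(T_{\lambda_j}f)|\ge1/2$ for all $j$, and $\varphi\in\SSS$ with $\langle g,\varphi\rangle=1$. The diagonal parts of the two operators in \eqref{synth}, formed with $f$ and $\varphi$ respectively, give $\|\sum c_jg_j\|_E\asymp\|c\|_p$.

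Finally, put $u_\xi=w(\xi)M_{-\xi}\phi$. Testing on $M_\xi\phi$ and using \eqref{sobolev}, we get $\inf_\xi\|u_\xi\|_{E'}>0$. If $p\le2$, then
$$
\|u_\xi\|_{E'}\le C\|(\langle g_j,u_\xi\rangle)_j\|_{p'}\le C\|(\langle g,T_{-\lambda_j}u_\xi\rangle)_j\|_p .
$$
The right-hand side tends to $0$ as $|\xi|\to\infty$. This is clear for $g\in\SSS$, and follows from \eqref{synth} and density for $g\in E$. Hence $p>2$.
\end{proof}

\section{The discrete construction}\label{s-discrete}

Throughout this section $1<p<\infty$, and $C$ denotes constants that depend only on $p$.

\subsection{Channels and the main proposition}
Let $\Gamma$ be a free abelian group of finite rank and let $\II\subset\Gamma$ be finite. Functions on $\II$ are extended by zero to $\Gamma$.

\begin{definition}
A \emph{channel} is an operator on $\C^\II$ of the form
$$
Bc=K*\chi_*(\omega c)=\sum_{\nu\in\II}\omega(\nu)c(\nu)K(\cdot-\chi(\nu)),
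$$
where $\chi:\Gamma\to G$ is a homomorphism into a countable abelian group, the \emph{kernel} $K:G\to\ell^p_a$ is finitely supported, and $|\omega|=1$. Here $\chi_*$ denotes summation over the fibres of $\chi$. The \emph{cost} of the channel is $\|K\|_p$.
\end{definition}

Later, each channel will occupy one frequency band, and its cost will be the size of the corresponding perturbation of the generator.

\begin{proposition}\label{discrete}
There is $R=R(p)$ with the following property. Let $m$ be a power of two and let $\kappa,\eps>0$. For every sufficiently large power of two $n$ there exist
\begin{itemize}
\item a group $\Gamma$ and a finite ordered set $\II\subset\Gamma\setminus\{0\}$, divided into consecutive intervals $b_1,\ldots,b_m$, with a map $\nu\mapsto i(\nu)$ into a set $V$ of size $n$;
\item a finitely supported $\UU:\Gamma\to\R$ with $\|\UU-\delta_0\|_p<\eps$, and channels $B^1,\ldots,B^R$ of cost less than $\eps$;
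\item a linear bijection $c\mapsto(\ell_1(c),\ldots,\ell_m(c),\DD c)$ of $\C^\II$ onto $\C^m\times\ell^p_{|\II|-m}$, where $\ell_t(c)$ depends only on $c|_{b_t}$, and a linear map $\Delta_0$ on $\C^\II$,
\end{itemize}
such that the following statements hold for all $c\in\C^\II$.
\begin{itemize}
\item[$(i)$] If $S$ is an initial segment of $\II$ whose last point lies in $b_t$, then
$$
\|\DD(1_Sc)\|_p+|\ell_t(1_Sc)|\le C\big(\|\DD c\|_p+|\ell_t(c)|\big).
$$
\item[$(ii)$] Let $f_{t,i}$, $t\le m$, $i\in V$, lie in the unit ball of a Banach space $Y$. Put $f(\nu)=f_{t,i(\nu)}$ for $\nu\in b_t$, $\bar f_t=n^{-1}\sum_if_{t,i}$, and $\MM c=1_{\Gamma\setminus\{0\}}\cdot(\UU*(f\Delta_0c))$. Then $\|\MM c\|_p\le C\|\DD c\|_p$ and
$$
\Big\|\UU*(fc)-\MM c-\kappa^{-1}\sum_t\ell_t(c)\bar f_t\,\delta_0\Big\|_p\le\eps\|c\|_\sharp,
$$
where $\|c\|_\sharp=\|\DD c\|_p+\sum_t|\ell_t(c)|$.
\item[$(iii)$] We have $\|B^rc\|_p\le C\|\DD c\|_p$. There is an operator $\mathsf Q$ of norm at most $C$ such that, whenever $f$ is as in $(ii)$ and $\varphi_\nu\in Y'$ satisfy $\varphi_\nu(f(\nu))=1$,
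$$
\big\|\mathsf Q\big((\varphi_\nu(\MM c(\nu)))_{\nu\in\II},B^1c,\ldots,B^Rc\big)-\DD c\big\|_p\le\eps\max_\nu\|\varphi_\nu\|\,\|\DD c\|_p.
$$
\end{itemize}
\end{proposition}

The rest of the section is devoted to the proof. The symbols $o(\cdot)$ and $O(\cdot)$ refer to $n\to\infty$ and may depend on $p,m,\kappa$.

\subsection{The product filter}
Fix integers $A_0>\max\{p,p'\}$ and $A\ge\max\{A_0p',3p\}$. Put
$$
Q=n^{A_0},\qquad L=n^A,\qquad h=\log_2(2L),\qquad\sigma_1=\frac1p-\frac1{Ap'},
$$
so that $n^{1/p'}L^{-1/p}=L^{-\sigma_1}$. Let $V=(\Z/2\Z)^{\log_2n}$ and $I=\{x\in\Z\,|\,0<|x|\le L\}$. Define $\mu$ on $I$ by
$$
\mu(x)=1-|x|/L\quad(0<|x|<L),\qquad\mu(\pm L)=1/2.
$$
Every residue class modulo $L$ meets $I$ in one positive and one negative point, of total $\mu$-mass $1$.

We embed $V\times I$ in $\Z^V$ by $(i,x)\mapsto xe_i$. Let $u=\delta_0-Q^{-1}1_{\{1,\ldots,Q\}}$ on $\Z$, and let $U(\gamma)=\prod_{i\in V}u(\gamma_i)$ on $\Z^V$. Then
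\begin{equation}\label{cheap}
\|U-\delta_0\|_p^p=(1+Q^{1-p})^n-1=o(1).
\end{equation}
For a function $z$ on $I$ put $\alpha(z)=(z*u)(0)$. Note that $-1\le\alpha(\mu)\le-1/2$ for large $n$.

\begin{lemma}\label{factor}
Let $c=(c_i)_{i\in V}$ be a function on $V\times I$ with values in a Banach space. Write $U*c=\mathsf Nc+\mathsf a(c)U$, where $\mathsf a(c)=(U*c)(0)=\sum_i\alpha(c_i)$.
\begin{itemize}
\item[$(i)$] $\|\mathsf a(c)\|=o(1)\|c\|_p$ and $\|U*c\|_p\le C\|c\|_p$.
\item[$(ii)$] If $c_i=\beta_i\mu$, then $\|\mathsf Nc\|_p\le C\|\beta\|_p$ and $\|U*c\|_p\le CL^{-\sigma_1}\|c\|_p$.
\item[$(iii)$] The restriction of $U*c$ to $V\times I$ differs from $((c_i*u)|_I)_i$ by at most $(n/Q)\|c\|_p$ in norm.
\end{itemize}
\end{lemma}
\begin{proof}
H\"older's inequality gives $\sum_i\|\alpha(c_i)\|\le n^{1/p'}Q^{-1/p}\|c\|_p$. Put $d_i=c_i*u-\alpha(c_i)u$. Then $d_i(0)=0$ and
$$
\mathsf Nc(\gamma)=\sum_id_i(\gamma_i)\prod_{i'\ne i}u(\gamma_{i'}).
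$$
If $\gamma$ has $z\geq 1$ non-zero coordinates, at most $z\le2^{z-1}$ terms are non-zero. Hence
$$
\|\mathsf Nc\|_p^p\le(1+2^{p-1}Q^{1-p})^{n-1}\sum_i\|d_i\|_p^p\le C\sum_i\|c_i*u\|_p^p .
$$
This proves $(i)$.

For $(ii)$, write $\mu=v-\delta_0+\frac12(\delta_L+\delta_{-L})$ with $v(x)=(1-|x|/L)_+$. Since $\|v*u\|_p\le3QL^{-1/p'}\le3$, we have $\|\mu*u\|_p\le C$, which bounds $\mathsf Nc$. Moreover, $\|\mathsf a(c)\|\le n^{1/p'}\|\beta\|_p$ and $\|c\|_p\ge\frac12L^{1/p}\|\beta\|_p$.

Part $(iii)$ follows from $(U*c)(xe_i)=(c_i*u)(x)+u(x)\sum_{i'\ne i}\alpha(c_{i'})$.
\end{proof}

Let $k\ge4$ be an even integer depending only on $p$, to be fixed below. Put $\Gamma=(\Z^V)^k$ and $\UU=U^{\otimes k}$. By \eqref{cheap}, $\|\UU-\delta_0\|_p=o(1)$. As Lemma \ref{factor} is vector-valued, it can be applied in the $k$ factors successively. Define
$$
W=\{\ii=(i_1,\ldots,i_{k-1})\in V^{k-1}\,|\,i_1+\cdots+i_{k-1}=0\},
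$$
$$
\II=\{(x_1e_{i_1},\ldots,x_ke_{i_k})\,|\,\ii\in W,\ i_k\in V,\ x_1,\ldots,x_k\in I\},\qquad i(\nu)=i_k.
$$
The parity check defining $W$ makes each coordinate of $\ii$ a function of the others.

\subsection{A conditional norm}
Order $I$ so that the residue classes modulo each divisor of $L$ are intervals. Choose a maximal chain of subgroups of $W$, and order $W$ so that all their cosets are intervals. Order $V$ arbitrarily, and order $\II$ lexicographically by $(\ii,x_1,\ldots,x_k,i_k)$.

Let $\mathcal P_j$, $0\le j\le H$, be the partition of $\II$ into consecutive intervals of length $2^j\cdot2Ln$. Here $2^H=n^{k-2}(2L)^{k-1}/m$, so that $\mathcal P_H$ has $m$ members $b_1,\ldots,b_m$. Write $\boldsymbol\mu=\mu(x_1)\cdots\mu(x_k)$. On every interval of these partitions, the maximum of $\boldsymbol\mu$ is at most $2^k$ times its mean. For two such intervals $b\subseteq b'$ we therefore have
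\begin{equation}\label{doubling}
\|\boldsymbol\mu1_b\|_p\asymp|b|^{-1/p'}\boldsymbol\mu(b),\qquad
\|\boldsymbol\mu1_b\|_p\le C(|b|/|b'|)^{1/p}\|\boldsymbol\mu1_{b'}\|_p.
\end{equation}
Consider the uniformly bounded projections
$$
\EE_{-1}=\operatorname{id},\qquad\EE_jc=\sum_{b\in\mathcal P_j}\frac{c(b)}{\boldsymbol\mu(b)}\,\boldsymbol\mu1_b,\qquad\Delta_j=\EE_{j-1}-\EE_j\quad(0\le j\le H).
$$

Define $\sigma$ by
\begin{equation}\label{sigma}
2^{-\sigma H}|b_1|^{-1/p'}=\kappa\,\alpha(\mu)^kL^{-k}.
\end{equation}
Since $|b_1|=n^{k-1}(2L)^k/m$,
$$
\lim_{n\to\infty}\sigma=\frac{kA/p-(k-1)/p'}{(k-1)A+k-2}.
$$
As $k\to\infty$, this tends to $A\sigma_1/(A+1)$, which lies strictly between $1/(Ap')$ and $\sigma_1$. We can thus fix $k$ and $\sigma_0$, depending only on $p$, such that for large $n$
\begin{equation}\label{range}
1/(Ap')\le\sigma\le\sigma_0<\sigma_1<1/p.
\end{equation}
Set
$$
\DD c=(2^{-\sigma j}\Delta_jc)_{0\le j\le H},\qquad\ell_t(c)=2^{-\sigma H}|b_t|^{-1/p'}c(b_t).
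$$
Together these maps form a bijection onto $\C^m\times\ran\DD$, and $\ran\DD$ is the $\ell^p$-sum of the spaces $\ran\Delta_j$. For $j\ge1$, $\ran\Delta_j$ is spanned by disjointly supported vectors, while $\ran\Delta_0$ is an $\ell^p$-sum of hyperplanes of $\ell^p_{2Ln}$. Any two hyperplanes of a finite-dimensional normed space are isomorphic with an absolute constant. So $\ran\DD$ is $C$-isomorphic to $\ell^p_{|\II|-m}$, and we may work with this $\DD$. Note also that $(y_j)_j\mapsto(\Delta_jy_j)_j$ is a projection onto $\ran\DD$ of norm at most $C$.

\begin{proof}[Proof of Proposition \ref{discrete}$(i)$]
Let $S_j\in\mathcal P_j$ contain the last point of $S$. Put
$$
a_j=2^{-\sigma j}\|1_{S_j}\EE_{j-1}c\|_p,\qquad d_j=2^{-\sigma j}\|1_{S_j}\Delta_jc\|_p,\qquad d_{H+1}=|\ell_t(c)|.
$$
We have $\EE_{j-1}=\sum_{i\ge j}\Delta_i+\EE_H$, and $\Delta_ic$ is a multiple of $\boldsymbol\mu$ on $S_{i-1}$ for $i\ge1$. By \eqref{doubling},
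$$
a_j\le C\sum_{i=j}^{H+1}2^{-(i-j)(1/p-\sigma)}d_i.
$$
Young's inequality and \eqref{range} give $\|a\|_p\le C(\|\DD c\|_p+|\ell_t(c)|)$.

Let $c'=1_Sc$. Each set $S_i\setminus S_{i-1}$ is contained in $S$ or disjoint from it. Hence $|c'(S_i\setminus S_{i-1})|\le2^{\sigma i}|S_i|^{1/p'}a_i$, and also $|c'(S_0)|\le|S_0|^{1/p'}a_0$. If $j\geq1$, the restriction of $\Delta_jc'$ to $S_j$ is determined by the sums of $c'$ over the two halves of $S_j$. Using \eqref{doubling} again, we get
$$
2^{-\sigma j}\|1_{S_j}\Delta_jc'\|_p\le C\sum_{i\le j}2^{-(j-i)/p'}a_i.
$$
This is also true for $j=0$, and the right-hand side with $j=H$ bounds $|\ell_t(c')|$. On every other member of $\mathcal P_j$, the function $\Delta_jc'$ equals $\Delta_jc$ or $0$. A second use of Young's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}$(ii)$]
Put $j_0=(k-1)h$ and split $c=\Delta_0c+\sum_{j=1}^{j_0}\Delta_jc+\EE_{j_0}c$. By Lemma \ref{factor}$(i)$, $\|\MM c\|_p\le C\|\Delta_0c\|_p$, and the value of $\UU*(f\Delta_0c)$ at $0$ has norm $o(1)\|\Delta_0c\|_p$.

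Let $1\le j\le j_0$ and $l=\lceil j/h\rceil$. The function $f\Delta_jc$ is proportional to $\mu$ in each of the variables $x_{k-l+1},\ldots,x_k$. By Lemma \ref{factor},
$$
\|\UU*(f\Delta_jc)\|_p\le CL^{-\sigma_1l}(2L)^{\sigma l}\|\DD c\|_p\le CL^{\sigma_0-\sigma_1}\|\DD c\|_p .
$$
There are $O(\log L)$ such terms, so their sum is $o(1)\|\DD c\|_p$.

It remains to treat $\EE_{j_0}c=\beta(\ii)\boldsymbol\mu$. By \eqref{sigma},
$$
\|\beta\|_{\ell^p(W\times V)}\le CL^{-k/p}2^{\sigma H}\|c\|_\sharp=O(n^{-(k-1)/p'})\|c\|_\sharp .
$$
Expand $\UU*(f\beta\boldsymbol\mu)$ into $2^k$ terms by writing $U*\cdot=\mathsf N+\mathsf a(\cdot)U$ in each factor. A factor $\mathsf a$ sums $f\beta$ over the corresponding index $i_l$. Fixing any one index leaves $n^{k-2}$ elements of $W\times V$. So, by Lemma \ref{factor}$(ii)$ and H\"older's inequality, each term containing a factor $\mathsf N$ has norm at most $Cn^{(k-2)/p'}\|\beta\|_{\ell^p(W\times V)}=o(1)\|c\|_\sharp$. By \eqref{sigma}, the remaining term is
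$$
\alpha(\mu)^kL^{-k}\sum_tc(b_t)\bar f_t\,\UU=\kappa^{-1}\sum_t\ell_t(c)\bar f_t\,\UU .
$$
Replacing $\UU$ by $\delta_0$ changes it by $o(1)\|c\|_\sharp$.
\end{proof}

\subsection{Encoding the norm in channels}
For linear maps on $\C^\II$ with values in $\ell^p$-spaces, write $T\prec T'$ if $T=OT'$ for an operator $O$ of norm at most $C$ defined on the whole target space of $T'$.

Let $\Pi=\Pi_k$ be the mean over $i_k$, and put $\theta_k=1$. For $0\le l<k$ put
$$
j_l=(k-1-l)h,\qquad\Pi_l=\EE_{j_l},\qquad\theta_l=2^{-\sigma j_l},
$$
and let $j_{-1}=H$. For $0\le l\le k$, the range of $\Pi_l$ consists of the functions
\begin{equation}\label{special}
c=z(\ii,x_1,\ldots,x_l)\,\mu(x_{l+1})\cdots\mu(x_k).
\end{equation}
We split $\DD$ into the pieces
$$
\DD_{k+1}=1-\Pi,\qquad\DD_k=\Pi-\EE_0,\qquad\DD_l=(2^{-\sigma j}\Delta_j)_{j_l<j\le j_{l-1}}\quad(0\le l<k).
$$
Then $\DD\prec(\DD_l)_l\prec\DD$. For $l\le k$ we have $\DD_l\Pi_l=\DD_l$ and, summing a geometric series,
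\begin{equation}\label{lower}
\theta_l(1-\Pi_l)\prec(\DD_{l'})_{l'>l}.
\end{equation}

\begin{lemma}\label{levels}
For $0\le l\le k$ there is a tuple $B_l$ of at most two channels, of cost $o(1)$, such that
$$
B_l\Pi_l\prec\DD_l\prec B_l\Pi_l,\qquad\|B_l\Pi\|\le C\theta_l,\qquad\|B_l\|\le C.
$$
\end{lemma}
\begin{proof}
Put $N_l=nL^{k-l}$ and $l^*=\max\{k-1-l,0\}$. First let $l\ge1$. Define
$$
\chi:\Gamma\to(\Z^V)^{l-1}\times\Z/L\Z\times V^{l^*}
$$
factor by factor. It is the identity on the first $l-1$ factors, and the sum of the coordinates modulo $L$ on the $l$-th. On the factors $l+1,\ldots,k-1$ it is $\gamma\mapsto\sum_{i\in V}\gamma_i\,i\in V$. If $l<k$, it is zero on the last factor.

Let $\Omega\subseteq\II$ be the set where $x_{l+1},\ldots,x_{k-1}$ are all odd. On $\Omega$, the value of $\chi$ determines, and is determined by, $(\ii,x_1,\ldots,x_{l-1},x_l\bmod L)$. Here the parity check recovers $i_l$ when $l<k$. So we may identify $\chi(\Omega)$ with $W\times I^{l-1}\times\Z/L\Z$.

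Let $c$ be as in \eqref{special}. Let $z_0$ and $z_1$ be the sums of $z$ and of $\sgn(x_l)(1-\mu(x_l))z$, respectively, over the two points $x_l$ in each residue class modulo $L$. Then
$$
z=\mu(x_l)z_0+\sgn(x_l)z_1 .
$$
The odd points of $I$ have $\mu$-mass $L/2$. For $\varrho_0=1_\Omega$ and $\varrho_1=\sgn(x_l)(1-\mu(x_l))1_\Omega$, this gives
\begin{equation}\label{fold}
\chi_*(\varrho_0c)=2^{-l^*}N_lz_0,\qquad\chi_*(\varrho_1c)=2^{-l^*}N_lz_1 .
\end{equation}

Let $v_j$ be the uniform probability measure on the subgroup of order $2^j$ of $\Z/L\Z$. In the representation \eqref{special}, the pieces of $\DD_lc$ are as follows. If $l<k$, then $\Delta_{j_l+1}c$ corresponds to $\sgn(x_l)z_1$, and $\Delta_{j_l+1+j}c$ corresponds to $\mu(x_l)\,(v_{j-1}-v_j)*z_0$ for $1\le j<h$. If $l=k$, then $\DD_kc$ is the sum of $\sgn(x_k)z_1$ and $\mu(x_k)\,(v_0-v_{h-1})*z_0$, and both summands are recovered from it by bounded projections.

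Accordingly, we use the weight $\varrho_1$ with the kernel $\theta_lN_l^{-1/p'}\delta_0$, and the weight $\varrho_0$ with the kernel
$$
\theta_lN_l^{-1/p'}\big(2^{-\sigma j}(v_{j-1}-v_j)\big)_{1\le j<h}\quad(l<k),\qquad N_k^{-1/p'}(v_0-v_{h-1})\quad(l=k).
$$
The maps sending $z_0$ and $z_1$ to $N_l^{-1/p}\mu(x_l)z_0\prod_{l'>l}\mu(x_{l'})$ and $N_l^{-1/p}\sgn(x_l)z_1\prod_{l'>l}\mu(x_{l'})$ take unit vectors to disjointly supported vectors of norm $\asymp1$. They are thus bounded and have bounded left inverses. With \eqref{fold}, this proves $B_l\Pi_l\prec\DD_l\prec B_l\Pi_l$.

For $l=0$ the construction is the same, without the factor $\Z/L\Z$ and the weight $\varrho_1$. Then $\chi(\Omega)=W$ and $z_0=z$. We use the measures $v_j$ on the chosen subgroups of $W$, with $1\le j\le H-j_0$ in the kernel.

The weights $\varrho\in[-1,1]$ are not yet unimodular. Replace each by $\varrho\pm{\rm i}\sqrt{1-\varrho^2}$, with the sign $+$ for exactly half of the values of $i_k$. On $\II$, neither $\varrho$ nor $\chi$ depends on $i_k$, so $B_l\Pi$ and $B_l\Pi_l$ are unchanged.

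The kernels have $\ell^1$-norm at most $C\theta_lN_l^{-1/p'}$, so the costs are $o(1)$. The fibres of $\chi$ in $\Omega$ have at most $CN_l$ points, whence $\|B_l\Pi\|\le C\theta_l$. By the parity check, its fibres in $\II$ have at most $CN_ln^{l^*}$ points. Therefore $\|B_l\|\le C((2L)^{-\sigma}n^{1/p'})^{l^*}\le C$, by \eqref{range}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discrete}$(iii)$]
By Lemma \ref{levels} and \eqref{lower},
$$
B_l-B_l\Pi_l=B_l\Pi(1-\Pi_l)+B_l(1-\Pi)\prec(\DD_{l'})_{l'>l}.
$$
Thus $B_l\prec\DD$, and downward induction on $l$ gives
\begin{equation}\label{triangular}
\DD\prec(1-\Pi,B_0,\ldots,B_k).
\end{equation}

It remains to recover $(1-\Pi)c$. We use the following consequence of Friedman's theorem on random perfect matchings \cite{Fr}. There is an absolute $\vartheta<1$ such that every set of sufficiently large even size carries three involutions $\pi_1,\pi_2,\pi_3$ without fixed points whose mean permutation operator $P$ has $\ell^2$-norm at most $\vartheta$ on the functions of mean zero.

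Let these involutions act on $i_k$. By interpolation with $\ell^1$ or $\ell^\infty$, the $\ell^p$-norms of $P^j(1-\Pi)$ decay geometrically. Define $\nabla_rc=c-c\circ\pi_r$ where $i_k<\pi_r(i_k)$, and $\nabla_rc=0$ elsewhere. From $1-\Pi=\sum_{j\ge0}P^j(1-\Pi)(1-P)$ we get
\begin{equation}\label{expander}
1-\Pi\prec(\nabla_1,\nabla_2,\nabla_3).
\end{equation}

The operator $\tilde B_rc=(\delta_0-\UU)*\nabla_rc$ is a channel of cost $o(1)$. Its weight is $\pm1$, and its homomorphism $\Gamma\to\Gamma$ sends $e_i$ to $e_{\min\{i,\pi_r(i)\}}$ in the last factor and fixes the other factors. As $\nabla_r=\nabla_r\Delta_0$, Lemma \ref{factor}$(i)$ gives $\|\tilde B_rc\|_p\le C\|\DD c\|_p$.

Let $\mathsf R$ be convolution with $u$ in each of $x_1,\ldots,x_k$, followed by restriction to $I^k$. It commutes with $\nabla_r$ and with multiplication by $f$. Put $y(\nu)=\varphi_\nu(\MM c(\nu))$. By Lemma \ref{factor}$(iii)$, up to errors of norm $o(1)\max_\nu\|\varphi_\nu\|\,\|\Delta_0c\|_p$,
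$$
y=\mathsf R\Delta_0c,\qquad(\tilde B_rc)|_\II=\nabla_rc-\mathsf R\nabla_rc,\qquad\text{and so}\qquad\nabla_rc=(\tilde B_rc)|_\II+\nabla_ry .
$$
Insert the last expression in \eqref{expander} and \eqref{triangular}, and project onto $\ran\DD$. This defines $\mathsf Q$. We have used $R=2k+4$ channels.
\end{proof}

\section{Bases of translates}\label{s-bases}

\subsection{Blocks of translates}
In this subsection and the next, $E$ has exponent $p>1$ and a Schauder basis $(x_i)$, with partial sum projections $P_M$. Fix $g_0\in X_1\setminus\{0\}$ and $\varphi\in C_c^\infty(\R^d)$ with $\langle g_0,\varphi\rangle=1$. Let
$$
\mathcal O=\{g\in X_1\,|\,\|g-g_0\|_{X_1}<1,\ |\langle g,\varphi\rangle|>1/2\}.
$$
Constants $C$ may now depend on these fixed data.

\begin{definition}
A \emph{cell} in $(M,M']$ with constant $C$ is a pair of operators $J:\ell^p_a\to E$ and $J^-:E\to\ell^p_a$, of norm at most $C$, such that
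$$
J^-J=\operatorname{id},\qquad J=(P_{M'}-P_M)J,\qquad J^-=J^-(P_{M'}-P_M).
$$
A finite linearly independent sequence $(z_j)$ is \emph{$\eps$-realised} by $g\in X_1$ at the points $\lambda_j$ if
$$
\Big\|\sum c_j(T_{\lambda_j}g-z_j)\Big\|_E<\eps\Big\|\sum c_jz_j\Big\|_E,\qquad c\ne0 .
$$
\end{definition}

For fixed points $\lambda_j$, the last condition is open in $g$.

\begin{lemma}\label{cell}
Let $J_N:\ell^p_a\to E$ tend to $0$ pointwise weakly, and let $J_N^-:E\to\ell^p_a$. Suppose that, for large $N$, both have norm at most $C_1$ and $\|J_N^-J_N-\operatorname{id}\|\le1/4$. Given $M$ and $\eps>0$, for every large $N$ there is a cell $(J,J^-)$ in some $(M,M']$, with constant $CC_1$, such that $\|J-J_N\|<\eps$.
\end{lemma}
\begin{proof}
We have $\|P_MJ_N\|\to0$. Take $N$ and then $M'$ large, and put $P=P_{M'}-P_M$, $J=PJ_N$ and $J^-=(J_N^-J)^{-1}J_N^-P$.
\end{proof}

By \eqref{synth}, the lemma applies to $J_Nv=\sum_{i=1}^av_iT_{iN\ee}\phi$. So cells of any dimension, with a fixed constant, exist beyond any $M$.

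\begin{proposition}\label{block}
Let $g\in\mathcal O$ and $\eps>0$. Let $m$ be a power of two and let $y_1,\ldots,y_m\in\ran P_M$ be unit vectors with basis constant $K_0$. There are $g'\in\mathcal O$ with $\|g'-g\|_{X_1}<\eps$, a cell $(J,J^-)$ in some $(M,M']$ with constant $C$, and a basis of $\operatorname{span}\{y_t\}\oplus\ran J$ that has basis constant at most $CK_0$ and is $\eps$-realised by $g'$.
\end{proposition}

\begin{proof}
Let $\eps'>0$ be sufficiently small in terms of $\eps,g,m,K_0$. We proceed in four steps.

STEP I: \emph{The targets.}
By Lemma \ref{cyclic} and the density of $X_1$ in $E$, after an arbitrarily small change of $g$ there are finite combinations $\tilde y_t$ of translates of $g$ with $\|y_t-\tilde y_t\|_E<\eps'$. We may take their coefficients in $2n_1^{-1}\Z[{\rm i}]$ for some integer $n_1$. Repeating terms and adding cancelling pairs, we can write
$$
\tilde y_t=\frac1{n_1}\sum_{i=1}^{n_0}g_{t,i},\qquad g_{t,i}=\zeta_{t,i}T_{\tau_{t,i}}g,\qquad|\zeta_{t,i}|=1,
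$$
where $n_0$ is a power of two. Apply Proposition \ref{discrete} with $\eps'$, $\kappa=n_1/n_0$ and $n\ge n_0$. Extend $g_{t,i}$ periodically in $i$, so that $\bar g_t=\kappa\tilde y_t$. For $\nu\in b_t$ write $g_\nu,\zeta_\nu,\tau_\nu$ for the objects with index $(t,i(\nu))$. Let $\MM$ be formed with $f(\nu)=g_\nu\in X_1$. By homogeneity, the estimates of Proposition \ref{discrete} apply to it.

STEP II: \emph{Channels as convolutions on $\Gamma\times\Z$.}
Consider a channel $B^rc=K*\chi_*(\omega_rc)$. Its values are functions on the countable set $Z_r=G\times\{1,\ldots,a\}$, on which $G$ acts by translation. Identify the sets $Z_r$ with disjoint subsets of $\Z\setminus\{0\}$, and $\Gamma$ with $\Gamma\times\{0\}$. For a large cube $F\subset\Gamma$ define
$$
\mathcal L_rv(\gamma,z)=|F|^{-1/p}1_F(\gamma)\,v(z+\chi(\gamma)),\qquad(\gamma,z)\in\Gamma\times Z_r.
$$
This is an isometry with a left inverse of norm one. Put $K_r=\mathcal L_rK$, so that $\|K_r\|_p<\eps'$. Since $|F\,\triangle\,(F+\nu)|/|F|\to0$ for each $\nu$, we can choose $F$ such that
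\begin{equation}\label{folner}
\|K_r*(\omega_rc)-\mathcal L_rB^rc\|_p\le\eps'\|c\|_\sharp .
\end{equation}

All functions on $\Gamma\times\Z$ that occur below are supported in one finite set containing $\II\cup\{0\}$. Choose a homomorphism $\iota:\Gamma\times\Z\to\Z$ that is injective on this set, and write $T^\gamma=T_{N\iota(\gamma)\ee}$. The integer $N$ will be chosen last.

STEP III: \emph{The new generator.}
For $\rho\ge1$ let $\phi_\rho=\rho^{-d/p}\phi(\cdot/\rho)$ and $\phi_\rho^*=\rho^{-d/p'}\phi(\cdot/\rho)$. Fix rationally independent reals $s_1,\ldots,s_R$ and put $\xi_r=\rho^2s_r\ee$. Define
$$
\Phi_rv=w(\xi_r)^{-1}M_{\xi_r}\sum_\gamma v(\gamma)T^\gamma\phi_\rho,\qquad
g'=\sum_\gamma\UU(\gamma)T^\gamma g+\sum_{r=1}^R\Phi_rK_r .
$$
By \eqref{sobolev}, $\|\Phi_rv\|_{X_1}\le C\|v\|_p$ for $N>\rho$. With Lemma \ref{far}, this gives $\|g'-g\|_{X_1}\le C\eps'$ for large $N$.

Put $\lambda_\nu=N\iota(\nu)\ee+\tau_\nu+\eta_\nu\ee$. By Kronecker's theorem, for every $N$ we can choose $\eta_\nu\in[0,1/\rho]$ so that
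$$
\max_{r,\nu}\big|\zeta_\nu e^{-2\pi{\rm i}\xi_r\cdot\lambda_\nu}-\omega_r(\nu)\big|\to0\qquad(\rho\to\infty),
$$
uniformly in $N$. Also $T_{\eta_\nu\ee}g\to g$ in $X_1$ and $\|T_{\tau_\nu+\eta_\nu\ee}\phi_\rho-\phi_\rho\|_{W^{m_0,p}}\to0$. The discrete data are already fixed, so we can fix $\rho$ such that, for all $N$, the sum $\sum_\nu c(\nu)\zeta_\nu T_{\lambda_\nu}g'$ lies within $\eps'\|c\|_\sharp$ in $X_1$ of
$$
\sum_\gamma T^\gamma\big(\UU*(fc)\big)(\gamma)+\sum_r\Phi_r\big(K_r*(\omega_rc)\big).
$$

The formula
$$
J_N\DD c=\sum_\gamma T^\gamma\MM c(\gamma)+\sum_r\Phi_r\mathcal L_rB^rc
$$
defines an operator $J_N$ on $\ell^p_{|\II|-m}$, because $\MM c$ and $B^rc$ vanish when $\DD c=0$. For each $\xi$, apply Proposition \ref{discrete}$(ii)$ in $Y=L^p$ to the vectors $g_{t,i}*M_\xi\psi$, which all have norm $\|g*M_\xi\psi\|_{L^p}$. Lemma \ref{far}, Proposition \ref{discrete}$(iii)$ and \eqref{folner} then show that, for large $N$, $\|J_N\|\le C$ and
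\begin{equation}\label{realise}
\Big\|\sum_\nu c(\nu)\zeta_\nu T_{\lambda_\nu}g'-\sum_t\ell_t(c)y_t-J_N\DD c\Big\|_E\le C\eps'\|c\|_\sharp .
\end{equation}
The limits are uniform on bounded sets of $c$, as $\C^\II$ is finite-dimensional. No term of $J_N$ has $\gamma=0$, so $J_N\to0$ pointwise weakly.

STEP IV: \emph{The cell and its basis.}
Put $\varphi_\nu=\overline{\zeta_\nu}\,T_{\tau_\nu}\varphi/\langle g,\varphi\rangle$, so that $\langle g_\nu,\varphi_\nu\rangle=1$. To $y\in E$ assign the finite families
$$
\big(\langle y,T^\nu\varphi_\nu\rangle\big)_{\nu\in\II},\qquad
\big(w(\xi_r)\langle y,M_{-\xi_r}T^\gamma\phi_\rho^*\rangle\big)_\gamma\quad(1\le r\le R),
$$
where $\gamma$ runs through the points of our finite set in $\Gamma\times Z_r$. By \eqref{sobolev} and duality, this map has norm at most $C$ into $\ell^p$ for large $N$. For $y=J_N\DD c$, the families converge as $N\to\infty$ to $(\langle\MM c(\nu),\varphi_\nu\rangle)_\nu$ and $\mathcal L_rB^rc$. Composing with the left inverses of the $\mathcal L_r$ and with $\mathsf Q$, we obtain $J_N^-$ with $\|J_N^-\|\le C$ and $\|J_N^-J_N-\operatorname{id}\|\le C\eps'$.

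By Lemma \ref{cell}, \eqref{realise} remains true with a cell $J$ in some $(M,M']$ in place of $J_N$. Put $\mathsf Zc=\sum_t\ell_t(c)y_t+J\DD c$. Since $P_M$ separates the two summands,
$$
\|\mathsf Zc\|_E\asymp\Big\|\sum_t\ell_t(c)y_t\Big\|_E+\|\DD c\|_p\ge\frac{\|c\|_\sharp}{2mK_0}.
$$
Thus the vectors $z_\nu=\overline{\zeta_\nu}\,\mathsf Z\delta_\nu$ form a basis of $\operatorname{span}\{y_t\}\oplus\ran J$, which is $\eps$-realised by $g'$.

If an initial segment $S$ ends in $b_t$, then $\ell_{t'}(1_Sc)$ equals $\ell_{t'}(c)$ for $t'<t$ and vanishes for $t'>t$. Proposition \ref{discrete}$(i)$ gives $\|\mathsf Z(1_Sc)\|_E\le CK_0\|\mathsf Zc\|_E$.
\end{proof}

\subsection{Schauder bases}

\begin{proof}[Proof of Theorem \ref{main}$(i)$]
The necessity follows from Proposition \ref{necessary}. For the sufficiency, we construct integers $0=M_0<M_1<\cdots$ whose consecutive differences are powers of two, cells $(J_r,J_r^-)$ in $(M_{r-1},M_r]$ with a common constant, and functions $g_r\in\mathcal O$. Put $F_r=\ran(P_{M_r}-P_{M_{r-1}})$. We start with $M_1=1$ and the zero-dimensional cell $J_1$.

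Suppose that $M_r$, $J_r$ and $g_{r-1}$ are given. Choose a cell $(J',J'^-)$ in some $(M_r,M]$, of the same dimension as $J_r$ and with a fixed constant. On $F_r$, the operator $\operatorname{id}-J_rJ_r^-+J'J_r^-$ has the left inverse $\operatorname{id}-J'J'^-+J_rJ'^-$. It therefore maps $(x_i)_{M_{r-1}<i\le M_r}$ to a basis of
$$
(F_r\cap\ker J_r^-)\oplus\ran J'
$$
with bounded basis constant. Normalise this basis and apply Proposition \ref{block} to it and to $g_{r-1}$. We obtain $g_r$ and a cell $J''$ beyond $M$. Put $J_{r+1}=J'\oplus J''$ and choose $M_{r+1}$ large enough.

The constants of $J'$ and $J''$ do not depend on that of $J_r$, so the constants do not accumulate. Hence the space
$$
Y_r=(F_r\cap\ker J_r^-)\oplus\ran J_{r+1}
$$
has a basis with constant at most $C$ that is $\eps_r$-realised by $g_r$, where $\eps_r>0$ is at our disposal.

The uniformly bounded projection $P_{M_r}+J_{r+1}J_{r+1}^-$ has range $Y_1\oplus\cdots\oplus Y_r$, which contains $\ran P_{M_r}$, and it annihilates $Y_{r'}$ for $r'>r$. So the concatenation $(z_j)$ of these finite bases is a Schauder basis of $E$. Its basis constant is at most a number $K_1$ that does not depend on the $\eps_r$.

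Take $2K_1\sum_r\eps_r<1$. Choose the increments $g_r-g_{r-1}$ so small that $g_r$ converges in $X_1$ to some $g$, as close to $g_0$ as we wish, which still $\eps_r$-realises the $r$-th block at the same points for every $r$. The map $z_j\mapsto T_{\lambda_j}g$ then extends to an operator on $E$ at distance at most $2K_1\sum_r\eps_r<1$ from the identity. It is an isomorphism, so $(T_{\lambda_j}g)$ is a Schauder basis. As $g_0\in X_1\setminus\{0\}$ was arbitrary, the generators are dense.
\end{proof}

\subsection{Unconditional bases}

\begin{proof}[Proof of Theorem \ref{main}$(ii)$]
The necessity is contained in Proposition \ref{necessary}. Let $p>2$ and $E\cong\ell^p$. Put $\lambda_j=2^j\ee$ and $u_j=T_{\lambda_j}\phi$. By \eqref{synth}, $(u_j)$ is equivalent to the unit vector basis of $\ell^p$, and its closed span has the infinite-dimensional complement $E_0=\{f\,|\,\langle f,u_j\rangle=0\text{ for all }j\}$. Every infinite-dimensional complemented subspace of $\ell^p$ is isomorphic to $\ell^p$ \cite{Pe}. So $E_0$ has a basis $y_1,y_3,y_5,\ldots$ equivalent to the unit vector basis.

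We shall divide the positive integers into consecutive finite intervals $b_1,b_2,\ldots$ and set
$$
y_{2k}=|b_k|^{-1/p}\sum_{j\in b_k}u_j,\qquad\ell_k(c)=|b_k|^{-1/p'}c(b_k),\qquad Sc=\sum_jc_ju_j+2\sum_k\ell_k(c)y_k .
$$
Let $c^0$ be obtained from $c$ by subtracting its mean on each $b_k$. Then
$$
Sc=\sum_jc^0_ju_j+\sum_k\ell_k(c)(2y_k+y_{2k}).
$$
The space $E$ is the direct sum of the set of vectors $\sum c^0_ju_j$ and the closed span of $(y_k)$, and $(y_k)$ is equivalent to the unit vector basis of $\ell^p$. The sum of $2\operatorname{id}$ and an isometry is invertible. Hence $S:\ell^p\to E$ is an isomorphism, and $\|S^{-1}\|\le C$ for every choice of the intervals.

Let $\eps>0$. The vector $y_k$ is known once $b_1,\ldots,b_{k-1}$ are. Choose $f_k\in\SSS$ with $\|f_k-y_k\|_E<\eps2^{-k}$. As $p>2$, we can then choose $b_k$ so long that $C_{f_k,\Z^d}|b_k|^{1/p-1/p'}<\eps2^{-k}$. By \eqref{synth}, the series
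$$
g=\phi+2\sum_k|b_k|^{-1/p'}\sum_{i\in b_k}T_{-\lambda_i}f_k
$$
converges in $X_1$. For finitely supported $c$,
$$
\sum_jc_jT_{\lambda_j}g-Sc=2\sum_k\ell_k(c)(f_k-y_k)+2\sum_k|b_k|^{-1/p'}\sum_{i\in b_k}\sum_{j\ne i}c_jT_{\lambda_j-\lambda_i}f_k .
$$
The points $\lambda_j-\lambda_i$, $j\ne i$, are distinct elements of $\Z^d$. By \eqref{synth}, the right-hand side has norm at most $C\eps\|c\|_p$. For small $\eps$, the map $c\mapsto\sum c_jT_{\lambda_j}g$ is therefore an isomorphism of $\ell^p$ onto $E$.
\end{proof}

\subsection{Applications}

\begin{proof}[Proof of Corollary \ref{classical}]
All four spaces have exponent $p$ by Examples \ref{examples}. Wilson bases \cite[Section 12.3]{Gr} and wavelet bases \cite[Chapter 3]{Tr} identify the modulation and Besov spaces with $\ell^q(\ell^p)$. Wavelets also form a basis of $F^s_{p,q}$. The corresponding sequence space is $\ell^p$ if $q=p$, and it always contains $\ell^q$: take coefficients that are constant, at each scale, on the dyadic subcubes of the unit cube. Finally, $W(L^q,L^p)\cong\ell^p(L^q([0,1]^d))$ has a Schauder basis and contains $\ell^2$. Since $\ell^p$ contains no copy of $\ell^r$ for $r\ne p$, the result follows from Theorem \ref{main}.
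\end{proof}

Our construction uses that remote translates span $\ell^p$. It does not cover spaces such as $\mathcal FL^p$, $p\ne2$, whose discrete spaces are described in \cite{DP}.

\begin{problem}
Let $E$ be a superreflexive TMIB with uniformly bounded translations and a Schauder basis. Does $E$ have a Schauder basis of translates?
\end{problem}

\end{document}
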